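\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Be}[3]{\dot{B}^{{#1},{#3}}_{#2}}
\newcommand{\cqfd}{\mbox{ }\hfill$\Box$}

\begin{document}

\title[A self-improving $L^3$ bound]{A self-improving $L^3$ bound for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chemin-Planchon blow-up criterion for the Navier-Stokes equations in Besov spaces of negative regularity. We show that a strong solution which is bounded by $M$ in $\dot B^{3/p-1,2p'}_p$, $3<p<+\infty$, is bounded by $2\|u_0\|_{L^3}+C_pM^{p/3}$ in $L^3$, so that the Escauriaza-Seregin-\v Sver\'ak theorem applies. This estimate uses only heat decay and the inequalities of H\"older and Young.
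\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the Navier-Stokes system
\begin{equation*}
\tag{NS}\quad\left\{\begin{array}{rcl}
\partial_t u-\Delta u+\nabla\cdot(u\otimes u)+\nabla\pi&=&0,\\
\operatorname{div}u&=&0,\\
u|_{t=0}&=&u_0,
\end{array}\right.
\end{equation*}
whose unknowns are the velocity $u$ and the pressure $\pi$ of an incompressible fluid filling~$\R^3$.

The search for norms which must become unbounded at a singularity goes back to J.~Leray \cite{leray}, who treated $L^p$ for $p>3$. The exponent $3$ is the one left invariant by the scaling of (NS). Local solutions with data in $L^3$ were built by T.~Kato \cite{kato}, and L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak \cite{ess} showed that the $L^3$ norm cannot remain bounded up to a singular time. From this theorem, J.-Y.~Chemin and F.~Planchon \cite{ChP} deduced the same property for the norm of $\Be{3/p-1}pq$, when $3<p<+\infty$ and $q<2p'=2p/(p-1)$. Our aim is to simplify their deduction.

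The criterion was later extended to all finite $q$, and to data outside $L^3$, by I.~Gallagher, G.~Koch and F.~Planchon \cite{GKP2}, using profile decompositions, and by D.~Albritton \cite{Alb}, using weak solutions and a rescaling procedure. N.~C.~Phuc \cite{Phuc} treated Lorentz spaces. Each of these works goes through a new compactness and backward uniqueness argument, and is much longer than \cite{ChP}.

Let us fix the setting. With $\PP$ the Leray projector, we write (NS) as
\begin{equation}
\label{eq:nsi}
u=u_L+w,\qquad u_L(t)=e^{t\Delta}u_0,\qquad w=B(u,u),
\end{equation}
where
$$
B(f,g)(t)=-\int_0^t e^{(t-s)\Delta}\,\PP\,\nabla\cdot(f\otimes g)(s)\,ds .
$$
This integral converges in $L^{3/2}$ if $f$ and $g$ are continuous with values in $L^3$. A \emph{strong solution} on $[0,T[$ is a solution of \eqref{eq:nsi} in $C([0,T[;L^3)$. Every divergence free $u_0\in L^3$ generates a unique strong solution, on a maximal interval $[0,T^*[$ (see \cite{kato}, and \cite{FLT} for uniqueness in this class). Writing $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, the Escauriaza-Seregin-\v Sver\'ak theorem reads
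\begin{equation}
\label{eq:ess}
T^*<+\infty\quad\Longrightarrow\quad\sup_{t\in[0,T^*[}\|u(t)\|_3=+\infty
\end{equation}
(see \cite[Section 3]{GKP} for this formulation, valid for all $L^3$ data). As in \cite{ChP}, we take \eqref{eq:ess} as known. Of Besov spaces, we need only the definition of the norm.

\begin{definition}
Fix a Schwartz function $\phi$ with $\widehat\phi(\xi)=1$ if $|\xi|\le1$ and $\widehat\phi(\xi)=0$ if $|\xi|\ge2$. For $j\in\Z$, let $S_j$ be the convolution with $2^{3j}\phi(2^j\cdot)$, and let $\Delta_j=S_{j+1}-S_j$. We set
$$
\|f\|_{\Be spq}=\bigl\|\bigl(2^{js}\|\Delta_jf\|_p\bigr)_{j\in\Z}\bigr\|_{\ell^q}.
$$
\end{definition}

For the indices considered here, this norm is equivalent to the one defined through the heat flow in \cite{ChP}; see \cite[Chapter 2]{BCD}. The symbol of $\Delta_j$ is supported in $2^j\le|\xi|\le2^{j+2}$, the $S_j$ are uniformly bounded on every $L^r$, and $f=\sum_j\Delta_jf$ in $L^3$ for every $f\in L^3$.

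Here is the criterion to be proved.

\begin{thm}
\label{th1}
Let $3<p<+\infty$, $q\le2p'$ and $T<+\infty$. If $u$ is a strong solution on $[0,T[$, with data $u_0\in L^3$, such that
$$
\sup_{t\in[0,T[}\|u(t)\|_{\Be{3/p-1}pq}<+\infty,
$$
then $T<T^*$, that is, $u$ has a unique continuation beyond $T$.
\end{thm}

For $q<2p'$ this is Theorem 2 of \cite{ChP}. Since $\dot H^{1/2}\hookrightarrow L^3$, it contains Theorem~1 of that paper, where $u_0\in\dot H^{1/2}$. (Such additional regularity of the data is known to persist on all of $[0,T^*[$, see \cite{gip}.) We shall obtain Theorem~\ref{th1} from the following explicit estimate, which appears to be new.

\begin{thm}
\label{th2}
Let $3<p<+\infty$. There is a constant $C_p$ such that every strong solution on $[0,T[$ satisfies
$$
\sup_{t\in[0,T[}\|u(t)\|_3\le2\|u_0\|_3+C_pM^{p/3},
\quad\text{where}\quad
M=\sup_{t\in[0,T[}\|u(t)\|_{\Be{3/p-1}p{2p'}}.
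$$
\end{thm}

The underlying principle is due to Chemin and Planchon: estimates on the Duhamel term at the levels of $L^{3/2}$ and $L^1$ become sublinear when they are interpolated with the assumed bound. That the Duhamel term of an $L^3$ solution has positive regularity, as in \eqref{eq:first} below, was observed earlier by M.~Cannone and F.~Planchon \cite{CP}. In \cite{ChP}, one first closes an estimate for $w$ in a space near $\Be1{3/2}\infty$. One then bounds $B(w,w)$ in a space near $\Be21\infty$, and the other terms of the expansion of $u$ both in $L^3$ and in $\Be{3/p-1}pq$. This takes three product lemmas in space-time Besov spaces, which rest on the paraproduct estimates of \cite{gip}.

Two changes make all of these lemmas unnecessary. First, we close the estimate on the $L^3$ norm itself. This norm is finite by the definition of a strong solution, and it lets us bound every product by H\"older's inequality. Second, after splitting $\Delta_jw$ in two pieces, we truncate each of them pointwise at height $|\Delta_jw|$. Both pieces then inherit the assumed Besov bound, and no product is ever estimated in a space of negative regularity. The argument includes the endpoint $q=2p'$ at no cost, but it does not reach the larger values of $q$ covered by \cite{GKP2,Alb}.

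In the sequel, $X\lesssim Y$ means $X\le CY$ with $C$ depending at most on $p$ and $\phi$.

\section{From the Besov bound to the $L^3$ bound}

As $\ell^q\subset\ell^{2p'}$ for $q\le2p'$, Theorem~\ref{th1} follows from Theorem~\ref{th2} and \eqref{eq:ess}. The next proposition contains what Theorem~\ref{th2} requires from the nonlinear term. It involves no Besov hypothesis.

\begin{prop}
\label{keyprop}
Let $t>0$, and let $u$ be a strong solution with $\|u(s)\|_3\le N$ for all $s\in[0,t]$. For every $j\in\Z$, one may write $\Delta_jw(t)=a_j+b_j$ with
$$
\|a_j\|_1\lesssim2^{-2j}N^3,\qquad\|b_j\|_{3/2}\lesssim2^{-j}\varepsilon_jN^2,
$$
where $\varepsilon_j=\min\bigl(2^j\sqrt t,\,(2^j\sqrt t)^{-1}\bigr)$.
\end{prop}

To sum the $a_j$ we use a variant, for nonnegative functions, of the classical interpolation inequalities between Besov spaces (compare the refined Sobolev inequalities of \cite{GMO}). No spectral localization is assumed. Set
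$$
\alpha=1-\frac3p\in\,]0,1[\,,\qquad
\lambda=\frac{p-3}{p-1}\in\,]0,1[\,,\qquad
\theta=\frac{p-3}{2p-3}\in\,]0,1/2[\,.
$$

\begin{lemma}
\label{sumlemma}
Let $(g_j)_{j\in\Z}$ be nonnegative functions such that $\|g_j\|_1\le2^{-2j}A$ and $\|g_j\|_p\le2^{\alpha j}c_j$, with $(c_j)\in\ell^{2p'}$. Then
$$
\Bigl\|\sum_jg_j\Bigr\|_3^3\lesssim A^\lambda\sum_jc_j^{2p'}.
$$
\end{lemma}

We first derive Theorem~\ref{th2} from these two statements. Assume $M<+\infty$, fix $T'<T$, and let
$$
N=\max_{s\in[0,T']}\|u(s)\|_3<+\infty .
$$
Let $t\in\,]0,T']$ and $c_j=2^{-\alpha j}\|\Delta_jw(t)\|_p$. Since $w=u-u_L$ and the heat flow is a contraction on $L^p$, we have $\|(c_j)\|_{\ell^{2p'}}\le2M$. With $a_j$ and $b_j$ given by Proposition~\ref{keyprop}, define
$$
g_j=\min\bigl(|a_j|,|\Delta_jw(t)|\bigr),\qquad
h_j=\min\bigl(|b_j|,|\Delta_jw(t)|\bigr).
$$
Then $|\Delta_jw(t)|\le g_j+h_j$. Indeed, this is obvious at points where one of the minima equals $|\Delta_jw(t)|$, and elsewhere it is the triangle inequality. Hence
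\begin{equation}
\label{eq:split}
\|u(t)\|_3\le\|u_0\|_3+\Bigl\|\sum_jg_j\Bigr\|_3+\sum_j\|h_j\|_3 .
\end{equation}
Both $g_j$ and $h_j$ have $L^p$ norm at most $2^{\alpha j}c_j$. Lemma~\ref{sumlemma}, with $A=CN^3$, gives
$$
\Bigl\|\sum_jg_j\Bigr\|_3\lesssim N^\lambda M^{2p'/3}=N^\lambda\bigl(M^{p/3}\bigr)^{1-\lambda}.
$$
Next, $\frac13=\frac{2\theta}3+\frac{1-\theta}p$ and $\alpha(1-\theta)=\theta$, so H\"older's inequality gives
\begin{align*}
\|h_j\|_3\le\|h_j\|_{3/2}^\theta\|h_j\|_p^{1-\theta}
&\lesssim\bigl(2^{-j}\varepsilon_jN^2\bigr)^\theta\bigl(2^{\alpha j}M\bigr)^{1-\theta}\\
&=\varepsilon_j^\theta\,N^{2\theta}\bigl(M^{p/3}\bigr)^{1-2\theta}.
\end{align*}
The sum $\sum_j\varepsilon_j^\theta$ consists of two geometric series and is bounded independently of $t$. Taking the supremum over $t$ in \eqref{eq:split}, we get
$$
N\le\|u_0\|_3+CN^\lambda\bigl(M^{p/3}\bigr)^{1-\lambda}+CN^{2\theta}\bigl(M^{p/3}\bigr)^{1-2\theta}.
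$$
As $\lambda<1$ and $2\theta<1$, Young's inequality bounds the right-hand side by $\|u_0\|_3+N/2+C'M^{p/3}$. We absorb $N/2$ and let $T'$ tend to $T$, which proves Theorem~\ref{th2}.\cqfd

\medbreak
We turn to Lemma~\ref{sumlemma}. The partial sums $G_j=\sum_{k\le j}g_k$ satisfy
$$
\|G_j\|_p\le2^{\alpha j}d_j\quad\text{with}\quad d_j=\sum_{m\ge0}2^{-\alpha m}c_{j-m},
$$
and $\|(d_j)\|_{\ell^{2p'}}\lesssim\|(c_j)\|_{\ell^{2p'}}$ because $\alpha>0$. In particular, almost everywhere, $G_j$ is finite and tends to $0$ as $j\to-\infty$. From $g_j\le G_j$ and $3-\lambda=2p'$, we have
$$
G_j^3-G_{j-1}^3\le3g_jG_j^2\le3g_j^\lambda G_j^{2p'}.
$$
Sum over $j$, integrate, and apply H\"older's inequality, noting that $\lambda+2p'/p=1$:
$$
\Bigl\|\sum_jg_j\Bigr\|_3^3
\le3\sum_j\|g_j\|_1^\lambda\|G_j\|_p^{2p'}
\le3A^\lambda\sum_j2^{2j(\alpha p'-\lambda)}d_j^{2p'}.
$$
Since $\alpha p'=\lambda$, the lemma follows.\cqfd

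\medbreak
It remains to prove Proposition~\ref{keyprop}. The symbol of $\Delta_0e^{\tau\Delta}\PP\,\nabla\cdot$ is smooth and supported in $1\le|\xi|\le4$, and its derivatives of order at most $4$ are $O((1+\tau)^4e^{-\tau})$. Its kernel is therefore $O(e^{-\tau/2}(1+|x|)^{-4})$. By scaling, the kernel of $\Delta_je^{\tau\Delta}\PP\,\nabla\cdot$ has $L^1$ norm $O(2^je^{-4^j\tau/2})$. Thus, for $1\le r\le+\infty$,
\begin{equation}
\label{eq:heat}
\|\Delta_jB(f,g)(t)\|_r\lesssim2^j\int_0^te^{-4^j(t-s)/2}\|(f\otimes g)(s)\|_r\,ds .
\end{equation}
As $\|u\otimes u\|_{3/2}\le N^2$, a first consequence is
\begin{equation}
\label{eq:first}
\|\Delta_kw(s)\|_{3/2}\lesssim2^{-k}N^2\qquad\text{for all }k\in\Z,\ s\in[0,t].
\end{equation}

Let $H_j=\mathrm{Id}-S_{j-3}$. For $s\in\,]0,t]$, we have
\begin{equation}
\label{eq:high}
\|H_jw(s)\|_{3/2}\lesssim2^{-j}N^2,\qquad
\|H_ju_L(s)\|_3\lesssim2^{-j}s^{-1/2}N.
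\end{equation}
The first bound is the sum of \eqref{eq:first} over $k\ge j-3$. For the second, the formula $H_jf=\int\phi(y)\bigl(f-f(\cdot-2^{3-j}y)\bigr)\,dy$ gives $\|H_jf\|_3\lesssim2^{-j}\|\nabla f\|_3$, and $\|\nabla u_L(s)\|_3\lesssim s^{-1/2}\|u_0\|_3$.

Now write
$$
u\otimes u=H_ju\otimes u+S_{j-3}u\otimes H_ju+S_{j-3}u\otimes S_{j-3}u .
$$
The last term has its spectrum in $|\xi|\le2^{j-1}$, so $\Delta_j$ annihilates it. Since $H_ju=H_jw+H_ju_L$, we obtain $\Delta_jw(t)=a_j+b_j$ with
\begin{align*}
a_j&=\Delta_j\bigl(B(H_jw,u)+B(S_{j-3}u,H_jw)\bigr)(t),\\
b_j&=\Delta_j\bigl(B(H_ju_L,u)+B(S_{j-3}u,H_ju_L)\bigr)(t).
\end{align*}
In each of these products, one factor is $O(N)$ in $L^3$ and the other is controlled by \eqref{eq:high}. H\"older's inequality and \eqref{eq:heat}, with $r=1$ and $r=3/2$ respectively, yield
\begin{align*}
\|a_j\|_1&\lesssim N^3\int_0^te^{-4^j(t-s)/2}\,ds\lesssim2^{-2j}N^3,\\
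\|b_j\|_{3/2}&\lesssim N^2\int_0^te^{-4^j(t-s)/2}\,\frac{ds}{\sqrt s}
=2^{-j}N^2\int_0^\tau e^{-(\tau-\sigma)/2}\,\frac{d\sigma}{\sqrt\sigma}\,,
\end{align*}
where $\tau=4^jt$. The last integral is at most $2\tau^{1/2}$. Cutting it at $\tau/2$ shows that it is also at most $2\tau^{1/2}e^{-\tau/4}+2(\tau/2)^{-1/2}\lesssim\tau^{-1/2}$. It is therefore $O(\varepsilon_j)$. This proves Proposition~\ref{keyprop}, and with it Theorems~\ref{th2} and~\ref{th1}.\cqfd

\begin{thebibliography}{50}

\bibitem{Alb}
D. Albritton, Blow-up criteria for the Navier-Stokes equations in non-endpoint critical Besov spaces, {\it Analysis \& PDE}, {\bf 11}, 2018, pages 1415--1456.

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren der mathematischen Wissenschaften, {\bf 343}, Springer, 2011.

\bibitem{CP}
M. Cannone and F. Planchon, On the regularity of the bilinear term for solutions to the incompressible Navier-Stokes equations, {\it Revista Matem\'atica Iberoamericana}, {\bf 16}, 2000, pages 1--16.

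\bibitem{ChP}
J.-Y. Chemin and F. Planchon, Self-improving bounds for the Navier-Stokes equations, {\it Bulletin de la Soci\'et\'e Math\'ematique de France}, {\bf 140}, 2012, pages 583--597.

\bibitem{ess}
L. Escauriaza, G. A. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness, {\it Uspekhi Mat. Nauk}, {\bf 58}, 2003, pages 3--44.

\bibitem{FLT}
G. Furioli, P.-G. Lemari\'e-Rieusset and E. Terraneo, Unicit\'e dans $L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier-Stokes, {\it Revista Matem\'atica Iberoamericana}, {\bf 16}, 2000, pages 605--667.

\bibitem{gip}
I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, {\it Annales de l'Institut Fourier}, {\bf 53}, 2003, pages 1387--1424.

\bibitem{GKP}
I. Gallagher, G. S. Koch and F. Planchon, A profile decomposition approach to the $L^\infty_t(L^3_x)$ Navier-Stokes regularity criterion, {\it Mathematische Annalen}, {\bf 355}, 2013, pages 1527--1559.

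\bibitem{GKP2}
I. Gallagher, G. S. Koch and F. Planchon, Blow-up of critical Besov norms at a potential Navier-Stokes singularity, {\it Communications in Mathematical Physics}, {\bf 343}, 2016, pages 39--82.

\bibitem{GMO}
P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, {\it S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, 1996--1997, expos\'e IV, \'Ecole Polytechnique.

\bibitem{kato}
T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, {\it Mathematische Zeitschrift}, {\bf 187}, 1984, pages 471--480.

\bibitem{leray}
J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Mathematica}, {\bf 63}, 1934, pages 193--248.

\bibitem{Phuc}
N. C. Phuc, The Navier-Stokes equations in nonendpoint borderline Lorentz spaces, {\it Journal of Mathematical Fluid Mechanics}, {\bf 17}, 2015, pages 741--760.

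\end{thebibliography}
\end{document}
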